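# The freeze quantifier in Constraint LTL over arbitrary domains: a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Demri, Lazić and Nowak proved that Constraint LTL with the freeze quantifier is $\Sigma^1_1$-hard over an infinite domain with equality, and asked what happens without equality. We answer this question for all constraint systems with finitely many relations. If some relation is not a finite union of Cartesian products, then satisfiability is $\Sigma^1_1$-hard with one flexible variable, two rigid variables and 'sometimes' as the only temporal operator. Otherwise, satisfiability for the full logic is in ExpSpace. For binary relations, the lower bound does not use 'next' even inside terms. For arity $k$, the same holds with $\max(2,k-1)$ rigid variables, and this number is optimal for every $k\ge2$. In particular, the logics over the strict prefix order and the strict subword order are $\Sigma^1_1$-complete.

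## 1 Introduction

**Temporal logic over a concrete domain.** Constraint LTL replaces the propositions of LTL by constraints on variables that range over a fixed relational structure $\mathcal D$. The freeze quantifier, which goes back to TPTL [2], copies the value of a flexible variable into a rigid variable, where it can be compared with values arbitrarily far ahead. Demri, Lazić and Nowak [1] studied the resulting logic $\mathrm{CLTL}^\downarrow(\mathcal D)$. Their main theorem [1, Theorem 3] says that, for infinite $D$, satisfiability for $\mathrm{CLTL}^\downarrow(D,=)$ is $\Sigma^1_1$-hard with one flexible variable, two rigid variables and the operators $\mathbf X$ and $\mathbf U$. Lisitsa and Potapov [3] independently obtained hardness with three rigid variables. Infinite domains without definable equality were left open in [1, Section 6], with the strict prefix and subword orders as examples.

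**Sharper bounds for equality.** Later work weakened the temporal operators. Demri and Lazić [4] showed that $\mathbf X$ and $\mathbf F$ suffice for $\Sigma^1_1$-hardness with two rigid variables, and that with one rigid variable the problem is $\Pi^0_1$-complete. Figueira and Segoufin [5] showed that undecidability with two rigid variables survives the removal of $\mathbf X$. Both papers concern data words, in which values are compared for equality and each position also carries a label from a finite alphabet.

**Our contribution.** We replace equality by the weakest possible hypothesis. Call a relation *decomposable* if it is a finite union of Cartesian products. A finite family of decomposable relations cannot distinguish the domain from a finite one, so the logic is then decidable. Our main result (Theorem 1) is that every other relation $R$ causes $\Sigma^1_1$-hardness. One flexible variable and the operator $\mathbf F$ suffice, with no labels, in each of two settings:

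- two rigid variables, when atomic formulae may contain terms $\mathbf X^n x$;
- $\max(2,k-1)$ rigid variables and no occurrence of $\mathbf X$ at all, where $k$ is the arity of $R$.

Both numbers are optimal. Nothing else is assumed about $R$, not even computability. We obtain a dichotomy for the full logic, and one for each of the $\mathbf X$-free fragments with one flexible variable and at least two rigid variables (Corollary 1). For equality itself, the theorem removes the labels from [4,5] and gives $\Sigma^1_1$-hardness with $\mathbf F$ alone.

A formula over an arbitrary relation cannot force its models to be well behaved. Our reduction therefore extracts just one number from each value, namely the last time at which a certain eventuality about that value holds. Every model yields such numbers, and this gives soundness. Ramsey's theorem supplies models in which the numbers can be prescribed, and this gives completeness.

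**Structure of the paper.** Section 2 fixes the logic and its fragments. Section 3 gives the upper bounds, which also show that the main theorem is sharp. Section 4 proves the main theorem. Sections 5 and 6 discuss related work and the remaining questions.

## 2 Constraint LTL with the freeze quantifier

### 2.1 Syntax and semantics

A constraint system $\mathcal D$ is a nonempty set $D$ with a family of relations. A term is a rigid variable $y$ or an expression $\mathbf X^n x$ with $x$ a flexible variable. The formulae of $\mathrm{CLTL}^\downarrow(\mathcal D)$ are
$$\phi::=R(t_1,\dots,t_k)\mid\neg\phi\mid\phi\wedge\phi\mid\mathbf X\phi\mid\phi\,\mathbf U\,\phi\mid\ \downarrow_{y=\mathbf X^nx}\phi .$$
A model assigns a value in $D$ to each flexible variable at each position $i\in\mathbb N$. At position $i$, the term $\mathbf X^nx$ denotes the value of $x$ at $i+n$, and $\downarrow_{y=\mathbf X^nx}$ binds $y$ to that value. The temporal operators have their LTL meaning. In particular, $\mathbf F\phi$ holds at $i$ iff $\phi$ holds at some $j\ge i$, and $\mathbf G\phi$ is $\neg\mathbf F\neg\phi$. We write $\oplus$ for exclusive or. A sentence has no free rigid variable, and it is satisfiable if it holds at position $0$ of some model.

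**Fragments.** Let $\mathrm L_r(\mathcal D)$ consist of the sentences whose terms are among $x,y_1,\dots,y_r$, with $x$ flexible, and whose only temporal operator is $\mathbf F$. Let $\mathrm L^{\mathbf X}_r(\mathcal D)$ also allow terms $\mathbf X^nx$ in atomic formulae. In these fragments a model is a sequence $\sigma\in D^\omega$. We abbreviate $\downarrow_{y=x}$ to $\downarrow_y$, and we write $y,z$ for $y_1,y_2$.

### 2.2 Decomposable relations

A relation $R\subseteq D^k$ is *decomposable* if it is a finite union of sets $D_1\times\dots\times D_k$. Equivalently, $D$ has a finite partition such that membership of a tuple in $R$ depends only on the classes of its entries.

Unary relations are decomposable. Equality on an infinite set is not. Neither is a strict order with an infinite chain, since some class would contain elements $a<b$, which would give $a<a$. For $k\ge2$, the relation $\mathrm{Dist}_k\subseteq\mathbb N^k$, which holds when its arguments are pairwise distinct, is not decomposable either.

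## 3 Decidability results

### 3.1 Decomposable constraints

**Proposition 1** *Let $\mathcal D$ have finitely many relations.*

**(I)** *If they are all decomposable, then satisfiability for $\mathrm{CLTL}^\downarrow(\mathcal D)$ is in ExpSpace.*

**(II)** *If every atomic formula of $\mathrm L_r(\mathcal D)$ defines a decomposable subset of $D^{r+1}$, then satisfiability for $\mathrm L_r(\mathcal D)$ is in ExpSpace.*

*Proof.* In each case, one finite partition of $D$ determines the truth of all the atomic formulae concerned. Choose a representative of each class. Replacing every value in a model by its representative preserves the truth of every sentence concerned. So we may restrict $\mathcal D$ to the finite set of representatives. Over a fixed finite constraint system, satisfiability is in ExpSpace [1, Theorem 2]. □

For example, if $r<k-1$, then every atomic formula of $\mathrm L_r(\mathbb N,\mathrm{Dist}_k)$ is false. So $k-1$ rigid variables are in general necessary for undecidability of the $\mathbf X$-free fragment.

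### 3.2 One rigid variable

Let $(D_\infty,R_\infty)$ be a countable set with a binary relation into which every binary relation on $\mathbb N$ embeds, for instance the Fraïssé limit of all finite binary relations. Since equality on $\mathbb N$ embeds, $R_\infty$ is not decomposable.

**Proposition 2** *Satisfiability is in $\Pi^0_1$ for $\mathrm L_1^{\mathbf X}(\mathbb N,=)$, and it is decidable for $\mathrm L_1(D_\infty,R_\infty)$.*

*Proof.* The atomic formulae $y=\mathbf X^nx$ and $\mathbf X^ix=\mathbf X^{i+n}x$ are equivalent to $\mathbf X^n(y=x)$ and $\mathbf X^i\downarrow_y\mathbf X^n(y=x)$. So the first logic translates into LTL with one register, whose satisfiability over infinite data words is in $\Pi^0_1$ [4].

For the second logic, a model $\sigma$ matters only through the relation $S=\{(i,j):R_\infty(\sigma(i),\sigma(j))\}$, and every $S\subseteq\mathbb N^2$ arises in this way. Let $\downarrow_y\psi_1,\dots,\downarrow_y\psi_m$ be the freeze subformulae of a sentence $\phi$. They are all sentences. In monadic second-order logic over $(\mathbb N,<)$, guess a set $Z$ for $\{i:(i,i)\in S\}$ and sets $Z_l$ for the positions satisfying $\downarrow_y\psi_l$. Require that $\phi$ holds at $0$ according to these guesses. Require also that for every $i$ there are sets $P,P'\subseteq[i,\infty)$ such that:

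- $i\in P$ iff $i\in P'$ iff $i\in Z$;
- for each $l$, we have $i\in Z_l$ iff $\psi_l$ holds at $i$. Here $R_\infty(y,x)$, $R_\infty(x,y)$, $R_\infty(x,x)$ and $R_\infty(y,y)$ are read as $P$, $P'$, $Z$ and the truth value of $i\in Z$, and maximal freeze subformulae are read as their guessed sets.

A model of $\phi$ provides such sets. Conversely, the choices of $P,P'$ for different $i$ concern disjoint sets of pairs, so they combine into one relation $S$. By induction on subformulae, the guesses $Z_l$ are correct for $S$. Decidability follows from Büchi's theorem [6]. □

## 4 Undecidability results

**Theorem 1** *Let $R\subseteq D^k$ be a relation that is not decomposable. Then satisfiability is $\Sigma^1_1$-hard for each of the following fragments:*

**(I)** $\mathrm L_2^{\mathbf X}(D,R)$;

**(II)** $\mathrm L_r(D,R)$, *where $r=\max(2,k-1)$.*

By Section 3, neither number of rigid variables can be lowered. Before the proof, we record two consequences.

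**Corollary 1** *Let $\mathcal D$ have finitely many relations. Satisfiability for $\mathrm{CLTL}^\downarrow(\mathcal D)$ is in ExpSpace if they are all decomposable, and is $\Sigma^1_1$-hard otherwise. For each $r\ge2$, satisfiability for $\mathrm L_r(\mathcal D)$ is in ExpSpace if all its atomic formulae define decomposable relations, and is $\Sigma^1_1$-hard otherwise.*

*Proof.* Combine Proposition 1 and Theorem 1. For the last claim, apply Theorem 1(II) to the relation of arity $r+1$ defined by a non-decomposable atomic formula. □

Over a countable domain with computable relations, satisfiability is in $\Sigma^1_1$ [1, Proposition 6]. This settles the examples left open in [1].

**Corollary 2** *Let $<$ be the strict prefix order or the strict subword order on $\{0,1\}^*$. Satisfiability for $\mathrm{CLTL}^\downarrow(\{0,1\}^*,<)$ is $\Sigma^1_1$-complete, already for the fragment $\mathrm L_2$.*

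Section 4.1 reduces Theorem 1 to the construction of two formulae, which we call a timer. Section 4.2 constructs a timer for (I), and Sections 4.3 and 4.4 construct one for (II).

### 4.1 Timers

We reduce from the recurring tiling problem. An instance consists of a finite set $\Theta$ of tiles, horizontal and vertical matching relations, and a tile $\tau_0$. The question is whether $\mathbb N\times\mathbb N$ has a tiling in which $\tau_0$ occurs infinitely often in the column $\{0\}\times\mathbb N$. This problem is $\Sigma^1_1$-complete [7].

We first encode it in an auxiliary logic. A *schedule* is a function $g:\mathbb N\to\mathbb N\cup\{-1,\infty\}$. *Schedule formulae* are built from the atoms $\mathit{now}\le y$ and $\mathit{now}\le z$ by Boolean connectives, $\mathbf F$, $\downarrow_y$ and $\downarrow_z$. At position $i$, the symbol $\mathit{now}$ denotes $i$, and a freeze quantifier stores $g(i)$. We write $\mathit{now}>y$ for $\neg(\mathit{now}\le y)$.

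**Lemma 1** *From a tiling instance one can compute a schedule sentence $\chi$ with the following properties. If the instance has a solution, then $\chi$ holds at $0$ for some strictly increasing $g:\mathbb N\to\mathbb N$. If $\chi$ holds at $0$ for any schedule, then the instance has a solution.*

*Proof.* **Making the schedule strictly increasing.** Define
$$[z<g]\ :=\ \downarrow_y\mathbf F(\mathit{now}>z\wedge\mathit{now}\le y).$$
At a position $j$ with $j\le g(j)<\infty$, this formula holds iff $z<g(j)$. The first three conjuncts of $\chi$ are
$$\mathbf G\downarrow_y(\mathit{now}\le y\wedge\mathbf F\,\mathit{now}>y),$$
$$\mathbf G\downarrow_y\mathbf G\downarrow_z\mathbf G(\mathit{now}\le y\Rightarrow\mathit{now}\le z),$$
$$\mathbf G\downarrow_y\mathbf G\big(\mathit{now}\le y\Rightarrow\ \downarrow_z\mathbf G(\mathit{now}>y\Rightarrow[z<g])\big).$$
Every strictly increasing $g:\mathbb N\to\mathbb N$ satisfies them.

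Conversely, the first gives $i\le g(i)<\infty$. The second then makes $g$ nondecreasing. So $\mathbb N$ splits into finite intervals, or *cells*, which are the maximal intervals on which $g$ is constant. The third gives $g(g(i))<g(g(i)+1)$, so every $g(i)$ is the last position of its cell.

Let $c(i)$ be the number of the cell of $i$, counting from $0$, and put $g'(c(i))=c(g(i))$. Then $g'$ is strictly increasing, and $j\le g(i)$ iff $c(j)\le c(g(i))$. By structural induction, the map $c$ preserves the truth of all formulae whose variables hold values of $g$. So $g$ and $g'$ satisfy the same sentences at $0$, and we may assume from now on that $g$ is strictly increasing.

**Defining the successor.** If $z$ is not free in $\phi$, then
$$\mathbf F^+\phi\ :=\ \downarrow_z\mathbf F([z<g]\wedge\phi)$$
says that $\phi$ holds at a strictly later position. Thus $(\mathbf F^+)^m(\mathit{now}\le y)$ expresses $\mathit{now}+m\le y$. Boolean combinations of these formulae express $\mathit{now}+m=y$ for each fixed $m\ge0$. Exchanging $y$ and $z$ gives $\mathit{now}+m=z$.

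We add the conjunct $\downarrow_y(\mathit{now}+1=y)$. It says $g(0)=1$, and so $g(i)\ge i+1$ for all $i$. For a sentence $\phi$, put
$$\mathbf J\phi:=\ \downarrow_y\mathbf F(\mathit{now}=y\wedge\phi),\qquad
\mathbf N_m\phi:=\ \downarrow_y\mathbf F\big(\phi\wedge\downarrow_z\mathbf F(\mathit{now}=y\wedge\mathit{now}+m=z)\big).$$
At position $i$, the first says that $\phi$ holds at $g(i)$. The second says that $\phi$ holds at some $j\in[i,g(i)]$ with $g(j)=g(i)+m$.

Let $\lambda(i)=g(i+1)-g(i)$. Since $i+1\le g(i)$, the sentence
$$\Lambda_m:=\mathbf N_m\top\wedge\bigwedge_{1\le m'<m}\neg\mathbf N_{m'}\top\qquad(m\ge1)$$
holds at $i$ iff $\lambda(i)=m$. Let $K=3|\Theta|+1$, and add the conjunct $\mathbf G\bigvee_{m=2}^K\Lambda_m$. Now $\bigvee_{m=2}^K(\Lambda_m\wedge\mathbf N_m\phi)$ holds at $i$ iff $\phi$ holds at $i+1$.

**Encoding the tiling.** Identify $\{2,\dots,K\}$ with $\Theta\times\{\mathsf s,\mathsf h,\mathsf c\}$. Through $\lambda$, each position then has a *tile* and a *kind*. The *children* of $i$ are the positions $g(i)+m$ with $0\le m<\lambda(i)$. Using the $\Lambda_m$, $\mathbf J$, $\mathbf F$ and the successor operator just defined, the remaining conjuncts of $\chi$ state:

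**(a)** position $0$ has kind $\mathsf s$;

**(b)** the child $g(i)+m$ has kind $\mathsf s$ if $m=0$ and $i$ has kind $\mathsf s$, kind $\mathsf h$ if $m=1$ and $i$ has kind $\mathsf s$ or $\mathsf h$, and kind $\mathsf c$ otherwise;

**(c)** a position of kind $\mathsf c$ has the same tile as its predecessor;

**(d)** if $i$ has kind $\mathsf s$ or $\mathsf h$, then the tile of $g(i)$ fits above that of $i$, and the tile of $g(i)+1$ fits to the right of that of $i$;

**(e)** infinitely many positions have kind $\mathsf s$ and tile $\tau_0$.

Let row $n$ be the interval $[g^n(0),g^{n+1}(0))$. Row $0$ is $\{0\}$, and row $n+1$ consists of the children of row $n$. By (a) and (b), row $n$ starts with its only position of kind $\mathsf s$ and has exactly $n$ positions of kind $\mathsf h$. Cutting before each of the latter divides the row into segments $0,\dots,n$. By (c), each segment carries a single tile. Place the tile of segment $m$ of row $n$ at $(m,n-m)$.

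If $i$ starts that segment, then $g(i)+1$ starts segment $m+1$ of row $n+1$, and $g(i)$ lies in segment $m$ of row $n+1$. So (d) says exactly that the placement is a tiling, and (e) is the recurrence condition.

Conversely, given a solution, construct $\lambda$ row by row, starting from (a). The values of $\lambda$ on row $n$ determine the length of row $n+1$ and, by (b), its kinds. Its tiles are then read off the solution. Setting $g(0)=1$ and $g(i+1)=g(i)+\lambda(i)$ gives a strictly increasing schedule that satisfies $\chi$. □

**Definition.** A *timer* is a pair of formulae $B$ and $A(y)$ such that:

- $A(y)$ begins with $\mathbf F$;
- $y$ may be free in $A(y)$, and $y_3$ may be free in both formulae, where it always denotes $\sigma(0)$; no other rigid variable is free in either;
- for every strictly increasing $g:\mathbb N\to\mathbb N$, there is a model $\sigma$ in which the positions satisfying $B$ form an infinite sequence $\beta_0<\beta_1<\cdots$, and for all $t$ and $j$,
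$$A(\sigma(\beta_t))\text{ holds at }\beta_j\iff j\le g(t).$$

Here $A(d)$, for $d\in D$, means $A(y)$ with $y$ interpreted as $d$. We write $A(z)$ for the result of exchanging $y$ and $z$ throughout $A(y)$.

**Lemma 2** *Let $r\ge2$. If there is a timer in the syntax of $\mathrm L_r(\mathcal D)$ or $\mathrm L_r^{\mathbf X}(\mathcal D)$, then satisfiability for that fragment is $\Sigma^1_1$-hard.*

*Proof.* Translate a schedule formula $\phi$ into $\phi^*$ by replacing $\mathit{now}\le y$ with $A(y)$, $\mathit{now}\le z$ with $A(z)$, and $\mathbf F\psi$ with $\mathbf F(B\wedge\psi^*)$. With $\chi$ from Lemma 1, take the formula
$$\mathbf{GF}B\wedge\mathbf F(B\wedge\chi^*),$$
prefixed by $\downarrow_{y_3}$ if $y_3$ is free.

Consider any model, and let $\beta_0<\beta_1<\cdots$ enumerate the positions satisfying $B$ from some position on, supposing there are infinitely many. For $d\in D$, put $\delta(d)=\sup\{j:A(d)\text{ holds at }\beta_j\}$, with $\sup\emptyset=-1$. Since $A$ begins with $\mathbf F$, the formula $A(d)$ holds at $\beta_j$ iff $j\le\delta(d)$. Define the schedule $g(t)=\delta(\sigma(\beta_t))$. By structural induction, $\phi^*$ holds at $\beta_j$ with values $d,e$ for $y,z$ iff $\phi$ holds at $j$ with values $\delta(d),\delta(e)$.

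Hence a model of our sentence yields a schedule satisfying $\chi$. Conversely, a strictly increasing schedule satisfying $\chi$ yields a model, by the definition of a timer. Lemma 1 completes the reduction. □

### 4.2 Frames and the proof of Theorem 1(I)

From now on, $R\subseteq D^k$ is a fixed non-decomposable relation, so $k\ge2$. We freely permute its arguments.

Consider a finite set of *sorts*, each declared *fixed* or *moving*. A fixed sort has one *point*. A moving sort $a$ has the points $(a,i)$ for $i\in\mathbb N$, where $i$ is called the *level*. A relation on points is

- *invariant* if its truth depends only on the sorts of the entries and on the order, including equalities, of the levels of the moving entries;
- *tame* if its truth depends only on the sorts of the entries.

A *frame* is such a set of sorts together with a map from points to $D$ under which $R$ pulls back to an invariant relation. The map need not be injective. We use points as names for their images.

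**Lemma 3** *Up to permuting the arguments of $R$, there is a frame with $k$ moving sorts whose points of level $i$ form a tuple $(a_i,\bar b_i)$ such that $R(a_i,\bar b_i)$ and $R(a_i,\bar b_j)$ differ whenever $i<j$. In particular, $R$ is not tame in this frame.*

*Proof.* Fixing one argument of $R$ to an element of $D$ gives a *section* of $R$. If each argument had only finitely many sections, then grouping together the elements with the same sections would show that $R$ is decomposable. So there is an infinite $S_0\subseteq D$ whose elements have pairwise distinct sections in, say, the first argument.

Given an infinite $S_i\subseteq S_0$, choose $\bar b_i$ such that $R(\cdot,\bar b_i)$ is not constant on $S_i$. Choose an infinite $S_{i+1}\subseteq S_i$ on which it is constant, and $a_i\in S_i$ at which it takes the other value. Then $R(a_i,\bar b_i)$ and $R(a_j,\bar b_i)$ differ for all $j>i$.

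Colour each $k$-element set of indices by the truth values of $R$ on all tuples drawn from the corresponding $(a_i,\bar b_i)$. By Ramsey's theorem, passing to a subsequence gives a frame. Let $\rho_<,\rho_=,\rho_>$ be the values of $R(a_i,\bar b_j)$ for $i<j$, $i=j$ and $i>j$. We know that $\rho_=\ne\rho_>$. If $\rho_=\ne\rho_<$, we are done. Otherwise $\rho_>\ne\rho_<$, and the tuples $(a_{2i+1},\bar b_{2i})$ form the required frame. □

*Proof of Theorem 1(I).* Let $R^\pm$ be whichever of $R$ and $\neg R$ holds at $(a_i,\bar b_i)$. Let $w$ be the word $a_0\bar b_0a_0\bar b_1$, of length $2k$, and fix a prime $p\ge5k$. Given a strictly increasing $g$, put $h(j)=\min\{t:j\le g(t)\}$. Let $\sigma$ be the concatenation, for $j=0,1,\dots$, of the blocks
$$a_{j+2}\ \ w\ \ \bar b_{h(j)+2}\ \ w\ \ (a_0)^{p-5k},$$
each of length $p$.

Any $k$ consecutive positions meet at most one of the parts $a_{j+2}$ and $\bar b_{h(j)+2}$. Each of these parts lies on a single level, which is at least $2$. By invariance, the truth value $\theta(i)$ of $R(\sigma(i),\dots,\sigma(i+k-1))$ depends only on $i\bmod p$, and not on $g$. Because of $w$, the function $\theta$ is not constant. As $p$ is prime, its $p$ shifts are distinct.

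Let $B$ say, for each $i<p$, that $R(\mathbf X^ix,\dots,\mathbf X^{i+k-1}x)$ has the value $\theta(i)$. Then $B$ holds exactly at the starts of blocks. Put
$$A(y):=\mathbf F\big(B\wedge R^\pm(y,\mathbf X^{2k+1}x,\dots,\mathbf X^{3k-1}x)\big).$$
If $j\le g(t)$, then block $g(t)$ witnesses $A(a_{t+2})$ at the start of block $j$, because $h(g(t))=t$. If $j>g(t)$, then $h(j')>t$ for all $j'\ge j$, so there is no witness. Thus $B$ and $A$ form a timer, and Lemma 2 applies. □

### 4.3 From probes to timers

For the rest of Section 4, let $r=\max(2,k-1)$. Without $\mathbf X$, a formula cannot look at neighbouring positions to learn what role the current value plays. We use quantification over the distant future instead.

In a frame, a point $v$ is *beyond* a tuple $\bar u$ if $v$ is fixed or its level exceeds the levels of all moving entries of $\bar u$. A point $u$ is *below* $\bar w$ if $u$ is moving and every entry of $\bar w$ is beyond $u$. We write $\mathsf Qv\,T(v,\bar u)$ to mean that $T(v,\bar u)$ holds for some $v$ beyond $\bar u$.

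The *definable* relations of a frame form the least family of relations, of arities from $1$ to $r+1$, that contains $R$ and is closed under:

- Boolean operations;
- permuting arguments, identifying arguments and adding dummy arguments;
- the quantifier $\mathsf Q$.

Definable relations are invariant, so there are finitely many of them. An infinite sequence of points is *fair* if every sort occurs infinitely often and every level occurs only finitely often.

**Lemma 4** *Let $T$ be definable, and let $\bar t$ be a tuple of terms from $x,y_1,\dots,y_r$ of the same arity. There is a formula $T[\bar t]$ in the syntax of $\mathrm L_r(D,R)$, with free rigid variables among $\bar t$, that expresses $T(\bar t)$ at every position of every fair sequence, for every assignment of points to the rigid variables.*

*Proof.* We use induction on the definition of $T$. Only the case $T(\bar u)=\mathsf Qv\,T'(v,\bar u)$ needs attention, and there $\bar t$ has length at most $r$. If $x$ occurs in $\bar t$, then some $y_i$ does not. Apply $\downarrow_{y_i}$ and replace $x$ by $y_i$ in $\bar t$. We may therefore assume that $\bar t$ consists of rigid variables, and we take $\mathbf{GF}\,T'[x,\bar t]$. This is correct because $T'$ is invariant, every sort occurs infinitely often, and all but finitely many positions carry points beyond the values of $\bar t$. □

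**Definition.** Let $a$ be a moving sort. A *probe* for $a$ is a relation $\Phi(u,w_1,\dots,w_n)$, with $n\ge1$, such that

**(P1)** $\Phi$ holds at some tuple whose first entry has sort $a$;

**(P2)** $\Phi(u,\bar w)$ fails whenever $u$ has sort $a$ and is below $\bar w$.

We also require that $\Phi$ is either definable or *anchored*. The latter means that $r\ge3$ and
$$\Phi(u,\bar w)=T(u,\bar w)\oplus T(o,\bar w),$$
where $T$ is definable of arity at most $r$ and $o=(a,0)$. For an anchored probe, (P1) and (P2) refer only to tuples without entries of level $0$.

**Lemma 5** *If some frame has a probe, then there is a timer in the syntax of $\mathrm L_r(D,R)$.*

*Proof.* In the anchored case, $y_3$ will hold $o$, and we regard $\Phi$ as a definable relation with $y_3$ as an extra argument. In both cases, there are $n-1$ distinct rigid variables $z_1,\dots,z_{n-1}$ other than $y$ and the one that holds the anchor, if any. Put
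$$A(y):=\mathbf F\downarrow_{z_1}\cdots\mathbf F\downarrow_{z_{n-1}}\mathbf F\,\Phi[y,z_1,\dots,z_{n-1},x].$$
On a fair sequence, $A(u)$ says that $\Phi(u,\bar w)$ holds for some points $\bar w$ that occur at nondecreasing positions from the current one on.

**The model.** Let $L=n+1$. List all fixed points and all points with levels in $(mL,(m+1)L]$, and let the *block* $W_m$ consist of $n+1$ copies of this list. All blocks have the same length $\ell$. By invariance, (P1) has a witness $(p,\bar q)$ made of points of $W_0$. Let $p_m$ be the point $p$ raised by $mL$ levels.

Let $N=\ell+1$. *Group* $t$ is the word $W_{tN}\cdots W_{tN+\ell}$, and *mark* $t$ is a single position carrying $c_t:=p_{tN+\ell}$. Given a strictly increasing $g$, form the sequence
$$\text{marks }0,\dots,g(0);\quad\text{group }0;\quad\text{marks }g(0)+1,\dots,g(1);\quad\text{group }1;\quad\dots$$
In the anchored case, put $o$ in front. The sequence is fair. Mark $j$ precedes group $t$ iff $j\le g(t)$, and in particular it precedes group $j$. So every moving point that occurs after $W_m$ has level greater than $(m+1)L$. We obtain two facts.

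**(i)** $A(p_m)$ holds at every position up to the end of the first copy of the list in $W_m$, and it fails after $W_m$. Indeed, the remaining $n$ copies contain the raised tuple $\bar q$ as a subsequence, and after $W_m$ condition (P2) applies.

**(ii)** If $u$ occurs in $W_m$ and $A(u)$ holds at some position after $W_m$, then $A(u)$ holds everywhere. Indeed, the entries of a witnessing tuple $\bar w$ are all beyond $u$. Every later block contains, as a subsequence, a tuple with the same sorts and the same order of levels as $\bar w$. By invariance, that tuple is a witness too.

By (i), $A(c_t)$ holds at mark $j$ iff $j\le g(t)$. It remains to define the marks.

**The formula $B$.** For $\phi$ in which $z$ is not free, put
$$\Diamond\phi:=\mathbf F\downarrow_z\big(A(z)\wedge\mathbf F(\neg A(z)\wedge\phi)\big).$$
The formula $\Diamond\phi$ implies that $\phi$ holds at a strictly later position. Conversely, suppose that $\phi$ holds at the first position after $W_m$. Choosing $z=p_m$ and using (i), we see that $\Diamond\phi$ holds at every position up to and including the first position of $W_m$. Let
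$$B:=\ \downarrow_y\big(\Diamond^\ell A(y)\wedge\mathbf F\neg A(y)\big).$$

At mark $j$, the second conjunct holds by (i). The first holds by $\ell$ applications of the preceding observation, to the blocks $W_{jN+\ell-1},\dots,W_{jN}$.

At a position of $W_m$ carrying $u$, the first conjunct implies that $A(u)$ holds at least $\ell$ positions later, hence after $W_m$. By (ii), the second conjunct then fails.

Finally, in the anchored case $A(o)$ is false everywhere, so $B$ fails at position $0$. Thus $B$ holds exactly at the marks. □

### 4.4 Existence of probes

We distinguish two cases, according to whether a definable relation of small arity fails to be tame.

**Lemma 6** *Suppose that, in some frame with at most $r+1$ sorts, a definable relation $T$ of arity at most $r$ is not tame. Then some frame has a probe.*

*Proof.* First let $r\ge3$. We claim that the value of $T$ at some tuple changes when one moving entry is replaced by a point of the same sort that is below the whole tuple. Suppose not. Take any tuple, and shift it so that all its levels exceed $r$. From right to left, replace each moving entry, say the $j$th, by the point of the same sort at level $j$. The value of $T$ is preserved, and the resulting tuple depends only on the sorts. So $T$ is tame, a contradiction.

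Permute the arguments so that the entry in the claim comes first. By invariance, we may take its replacement to be $o=(a,0)$. Then $T(u,\bar w)\oplus T(o,\bar w)$ satisfies (P1), and it satisfies (P2) by invariance. So it is an anchored probe.

Now let $r=2$. There are at most three sorts. The relation $T$ is binary, and it is not constant on $a\times b$ for some moving sorts $a$ and $b$, possibly equal. Write $u\approx v$ if $T'(u,w)\Leftrightarrow T'(v,w)$ for all definable binary $T'$ and all $w$ beyond $(u,v)$. There are finitely many such $T'$, so $\approx$ is definable using $\mathsf Q$. For $w$ beyond $u$, the value $T'(u,w)$ depends only on the two sorts. Hence $\approx$ is a tame equivalence relation, and we also regard it as an equivalence on sorts.

*Case 1: $a\not\approx b$.* One of these two sorts is alone in its class. Taking the converse of $T$ if necessary, assume that it is $b$. Then every sort not equivalent to $a$ is alone in its class. Put
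$$\Phi(u,v):=u\not\approx v\ \wedge\ \big(T(u,v)\oplus\mathsf Qw\,(w\approx v\wedge T(u,w))\big).$$
For $u$ of sort $a$ and $v\not\approx u$, the quantified expression gives the value that $T$ takes on these two sorts when the first entry is below the second. This gives (P2). Since $T$ is not constant on $a\times b$, (P1) holds too.

*Case 2: $a\approx b$.* Let $C$ be their class. The value $T(u,u)$ is the same for all $u$ in $C$, by the definition of $\approx$. Define
$$E(u,v):=u\approx v\wedge\big(T(u,v)\Leftrightarrow T(u,u)\big)\wedge\big(T(v,u)\Leftrightarrow T(u,u)\big).$$
This relation is reflexive and symmetric. For $u,w$ in $C$ with $w$ beyond $u$, the value $E(u,w)$ depends only on the sort of $w$, again by the definition of $\approx$. Call that sort *plain* if the value is true.

If $C$ contains a fixed point $c$, then all sorts in $C$ are plain. Indeed, $E(c,c)$ shows that $c$ is plain. So every $w$ in $C$ satisfies $E(w,c)$, hence $E(c,w)$, and $w$ is beyond $c$. There are now three possibilities.

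- *All sorts in $C$ are plain.* Then $u\approx v\wedge\neg E(u,v)$ is a probe for $a$. Condition (P1) holds because $T$ is not constant on $a\times b$.

- *No sort in $C$ is plain.* Then $E$ is a probe for $a$, with (P1) witnessed by a pair $(u,u)$.

- *Both kinds occur.* Then all sorts in $C$ are moving. Number the moving sorts from $0$. In sort number $j$, keep only the levels $3i+j$, and renumber $3i+j$ as $i$. The result is a frame. Restrictions of definable relations remain definable, because each moving sort keeps arbitrarily high points. In the new frame, put
$$\Phi(u,v,w):=E(u,v)\wedge E(u,w)\wedge\neg E(v,w).$$
This is a probe for any plain sort. For (P1), take $v$ below $w$, both of a sort in $C$ that is not plain, and take $u$ of the plain sort beyond both. For (P2), suppose that $u$ is in $C$ and below $(v,w)$, and that $E(u,v)$ and $E(u,w)$ hold. Then $v$ and $w$ have plain sorts. They are equal or had different levels in the original frame, so $E(v,w)$ holds. □

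The remaining case is needed only to reach the optimal number $k-1$ of rigid variables.

**Lemma 7** *Suppose that*

$(*)$ *in every frame with at most $r+1$ sorts, all definable relations of arity at most $r$ are tame.*

*Then some frame has a probe.*

*Proof.* By Lemma 3 and $(*)$, we have $k=r+1\ge3$. We use two operations on frames. One deletes a sort. The other chooses a level $h$, turns some points of level less than $h$ into new fixed sorts, and discards all other points of level less than $h$. Both operations produce frames.

**A minimal frame.** Among frames in which $R$ is not tame, choose one with the fewest moving sorts and, subject to this, the fewest sorts. Let $s$ be its number of sorts. Non-tameness is witnessed within at most $k$ sorts, so $s\le k$. Minimality gives the following.

**(M1)** On tuples that omit some sort, the value of $R$ depends only on the sorts.

**(M2)** Fix a moving sort $a$. On tuples that have exactly one entry of sort $a$, with this entry below the others, the value of $R$ depends only on the sorts.

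For (M1), delete the omitted sort. For (M2), assume by invariance that the entry is $(a,0)$, turn it into a fixed sort, and delete the moving sort $a$.

**The relation $H$.** A *minor* is a relation of arity $k-1$ of the form $R(u_{\pi(1)},\dots,u_{\pi(k)})$, where $\pi:\{1,\dots,k\}\to\{1,\dots,k-1\}$. Minors are tame by $(*)$. Write $u\sim v$ if $M(u,\bar w)\Leftrightarrow M(v,\bar w)$ for all minors $M$ and all $\bar w$. This is a tame equivalence relation, and minors depend only on the $\sim$-classes of their entries. By tameness, the quantification over $\bar w$ can be expressed with $\mathsf Q$, so $\sim$ is definable.

Let $H(u_1,\dots,u_k)$ say that, in some permutation of the tuple, replacing one entry by another entry that is $\sim$-equivalent to it changes the value of $R$. Put $H'(\bar u):=\mathsf Qv\,H(v,\bar u)$. Both relations are definable and symmetric, and $H'$ is tame by $(*)$. We establish five properties.

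**(H1)** *A tuple in $H$ has pairwise distinct entries.* Suppose that a tuple has a repeated entry. So does the tuple obtained by the replacement, and the two are entrywise $\sim$-equivalent. On each of them, $R$ is given by a minor. So replacing every entry by a chosen representative of its $\sim$-class changes neither value, and it makes the two tuples equal.

**(H2)** *A tuple in $H$ contains every sort.* Otherwise, as $s\le k$, it has two entries of the same sort. By (M1) and the tameness of $\sim$, making them equal preserves membership in $H$. This contradicts (H1).

**(H3)** *If $\sim$ has fewer than $k$ classes, then $H$ is nonempty.* Indeed, every $k$-tuple of sorts then has two equivalent entries. If $H$ were empty, $R$ would agree with a minor on tuples of these sorts, and so $R$ would be tame.

**(H4)** *A tuple in $H'$ has pairwise different sorts.* This follows from (H1) and the tameness of $H'$.

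**(H5)** *If a frame is obtained by our two operations and retains a point of every old sort, then the restriction of $H$ is definable in it.* Indeed, minors are tame, so the definition of $\sim$ gives the same relation in the new frame.

Write $u\equiv v$ if $u$ and $v$ have the same sort. We shall use one more observation twice.

$(\dagger)$ *If $s\ge k-1$ and $H'$ consists of all tuples with pairwise different sorts, then $\equiv$ is definable.*

In that situation, $u\not\equiv v$ iff $\mathsf Qw_1\cdots\mathsf Qw_{k-3}\,H'(u,v,w_1,\dots,w_{k-3})$.

**The frame has exactly $k$ sorts.** Suppose that $s<k$. By (H3), $H$ is nonempty.

Assume first that $H'$ is nonempty. By (H4), $s=k-1$. By tameness and symmetry, $H'$ consists of all tuples with pairwise different sorts, so $\equiv$ is definable by $(\dagger)$. Take $(v,u,\bar w)\in H$ with $v$ beyond $(u,\bar w)$, choosing $u$ to be the entry with the sort of $v$. This sort is moving, by (H1). The relation
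$$\mathsf Qv\,\big(v\equiv u\wedge H(v,u,\bar w)\big)$$
is tame by $(*)$, so we may also assume that $u$ is beyond $\bar w$.

Make all entries of $\bar w$ fixed, and keep only the sort of $u$ moving. The new frame has $k-1$ sorts, and (H5) applies to it. In this frame, the relation $\mathsf Qw_1\,H(v,u,w_1,\dots,w_{k-2})$ holds at $(v,u,w_2,\dots,w_{k-2})$. By (H1), it fails at $(u,u,w_2,\dots,w_{k-2})$. So it is not tame, contrary to $(*)$.

Assume next that $H'$ is empty. Then no tuple in $H$ has an entry beyond the others. Take $e\in H$. Its entries are all moving, and at least two of them lie on its top level $h$. Two of its entries have the same sort and are distinct, so some entry $c$ has level less than $h$.

Make all entries of level less than $h$ fixed. Keep moving only the sorts of the other entries, from level $h$ on. The new frame has $k$ sorts, and (H5) applies to it by (H2). Write $e=(c,\bar w)$, up to permutation. In the new frame, $\mathsf Qv\,H(v,\bar w)$ holds, with $v=c$. Obtain $\bar w'$ from $\bar w$ by raising one entry from level $h$ to level $h+1$. For every $v$ beyond $\bar w'$ in the new frame, the tuple $(v,\bar w')$ has an entry beyond the others in the old frame, so it is not in $H$. Hence $\mathsf Qv\,H(v,\cdot)$ is not tame in the new frame, again contrary to $(*)$.

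Thus $s=k$. Let $\Delta$ be the set of $k$-tuples with pairwise different sorts. By (H2), $H\subseteq\Delta$.

**Constructing the probe.** *Case 1: $\equiv$ is definable.* Then $\Delta$ is definable. By (M1), $R$ is not constant on the tuples of some sequence of pairwise different sorts. Permute the arguments so that the first of these sorts is moving. Put $R_k=R$, and for $j=k,\dots,2$ put
$$R_{j-1}(u_1,\dots,u_k):=\mathsf Qv\,(\Delta\wedge R_j)(u_1,\dots,u_{j-1},v,u_{j+1},\dots,u_k).$$
On a tuple in $\Delta$, evaluating $R_1$ replaces each of $u_2,\dots,u_k$ in turn by a point of the same sort beyond the other entries, and then evaluates $R$. So if $u_1$ is moving, (M2) shows that $R_1$ depends only on the sorts, and that it agrees with $R$ when $u_1$ is below the other entries. Hence $\Delta\wedge(R\oplus R_1)$ is a probe.

*Case 2: $\equiv$ is not definable.* Then $\sim$ has fewer than $k$ classes, so $H$ is nonempty by (H3). Suppose that, for every moving sort, some tuple in $H$ has its entry of that sort below the others. By (M2) and the tameness of $\sim$ and of minors, $H$ then contains every tuple of $\Delta$ that has an entry below the others. In particular, it contains every tuple of $\Delta$ whose moving entries have distinct levels. By (H4) and tameness, $H'$ therefore consists of all tuples with pairwise different sorts. Now $(\dagger)$ makes $\equiv$ definable, a contradiction.

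So there is a moving sort $a$ such that no tuple in $H$ has its entry of sort $a$ below the others. By symmetry and (H2), $H$ is a probe for $a$. □

*Proof of Theorem 1(II).* Lemmas 6 and 7 provide a probe, Lemma 5 turns it into a timer, and Lemma 2 gives $\Sigma^1_1$-hardness. □

The timer depends on $R$ but not on the tiling instance. The reductions are therefore computable even when $R$ is not.

## 5 Related work

**Freeze LTL over equality.** The closest earlier results are [1,3,4,5], described in the introduction. The idea of using data comparisons to make up for the absence of $\mathbf X$ is due to Figueira and Segoufin [5]. Their setting provides equality and labels. In Lemma 1, both the successor and the labels are recovered from the gaps of a single schedule. Decidable logics arise when the freeze quantifier may only assert that a value repeats [8].

**Richer data.** Carapelle, Feng, Fernández Gil and Quaas [9] prove undecidability for MTL and TPTL over non-monotonic data words, where constraints bound differences of integers. Decker and Thoma [10] classify one-register freeze LTL by the shape of an ordering on the attributes of a position. Theorem 1 varies a different parameter, the relations on the domain. Without the freeze quantifier, Constraint LTL over the prefix order is decidable [11], in contrast with Corollary 2.

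**Monadic decomposability.** Decomposable relations are the set-theoretic form of recognisable, or monadically decomposable, relations. The characterisation by finitely many sections is standard; see [12] for regular relations. Barceló, Hong, Le, Lin and Niskanen [13] use Ramsey's theorem to obtain homogeneous witnesses of non-decomposability, and Lemma 3 is an argument of the same kind. The treatment of minors in (H1) resembles Świerczkowski's lemma in universal algebra [14].

## 6 Conclusion

Over a constraint system with finitely many relations, Constraint LTL with the freeze quantifier is decidable exactly when the relations cannot distinguish the domain from a finite one. In every other case it is $\Sigma^1_1$-hard, already with one flexible variable, two rigid variables and the operator $\mathbf F$. Removing $\mathbf X$ from terms as well costs $\max(2,k-1)$ rigid variables for a relation of arity $k$, and this cannot be improved.

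Our results leave the following questions open:

- the classification with one rigid variable, where Proposition 2 shows that decomposability is no longer the boundary;
- the exact trade-off between flexible and rigid variables in the $\mathbf X$-free fragments;
- the analogue of Theorem 1(II) over finite models, where the translation of $\mathsf Q$ by $\mathbf{GF}$ is unavailable.
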